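\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Q}{\mathbf{Qcoh}}
\DeclareMathOperator{\M}{\mathbf{Mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{A short proof that tensor functors\\ on quasi-coherent sheaves are pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
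\maketitle

\begin{abstract}
\noindent Brandenburg and Chirvasitu proved that morphisms from a scheme $Y$ to a quasi-compact quasi-separated scheme $X$ are equivalent to cocontinuous tensor functors $\Q(X)\to\Q(Y)$. We give a short proof which needs neither localization of tensor categories nor approximation by modules of finite type. Of the axioms of a tensor functor it uses only the unit axiom, so it also shows that the other axioms are automatic.
\end{abstract}

\tableofcontents

\section{Introduction}

Pulling back quasi-coherent sheaves along a morphism of schemes $f:Y\to X$ commutes with colimits and with tensor products. Tannaka duality asks whether these two properties characterize pullback functors, and whether $f^*$ determines $f$. Lurie \cite{Lur} obtained such a result for geometric stacks, under an additional tameness condition on the functors. For schemes, Brandenburg and Chirvasitu showed that no additional condition is needed (\cite[Theorem 3.4.3]{BC}). The purpose of this paper is to simplify the proof of their theorem (see \ref{main}):

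\begin{intro}
If $X$ is a quasi-compact quasi-separated scheme, then for every scheme $Y$ the functor
\[\Hom(Y,X)\to\Hom_{c\otimes}\bigl(\Q(X),\Q(Y)\bigr),\qquad f\mapsto f^*,\]
is an equivalence of categories.
\end{intro}

The source is a discrete category. The target consists of the cocontinuous tensor functors and all tensor natural transformations, invertible or not.

Shorter accounts than the original one were given by Bhatt (\cite[Theorem 3.1]{Bh}) and by Hall and Rydh (\cite[Section 5]{HR}); see also Liu and Tseng \cite{LT} for separated $X$. Stefanich \cite{St} has removed tameness for quasi-compact geometric stacks with affine diagonal, a class which does not contain all the schemes above.

The proofs in \cite{BC,Bh,HR} share a plan. One shows that, locally on $Y$, the given functor $F$ descends to a \emph{tensor} functor on $\Q(U)$ for an affine open $U\subseteq X$, and then applies the universal property of a module category among tensor categories. We keep the reduction to an affine open, but dispense with three tools which have been used to carry it out.

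\begin{enumerate}
\item \emph{Localization of tensor categories} (\cite[Section 2.3]{BC}, \cite[Theorem 5.1]{HR}; see \cite{Br} for a general theory). We never put a tensor structure on the functor induced on $\Q(U)$, and we do not need the monoidal universal property. We identify $F$ with a pullback as a plain functor. This suffices because the tensor structure of $f^*$ is determined by its unit, a fact which comes out of the proof of full faithfulness (Proposition \ref{rigid}).
\item \emph{Approximation by modules of finite type.} In \cite{BC} every quasi-coherent module is written as the union of its submodules of finite type, and in \cite{HR} the complement of $U$ is cut out by an ideal of finite type. We use no sheaf of finite type on $X$. The ideal and the filtration that we need are written down as kernels (Lemma \ref{filtration}).
\item \emph{The criterion for $F(I)\to\O_Y$ to be invertible}, where $I$ is an ideal (\cite[Lemma 3.3.2]{BC}). A single local section of $F(I)$ lying over $1$ yields a formula for the inverses that we need (Lemma \ref{inverse}).
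\end{enumerate}

Apart from the basic theory of affine schemes and quasi-coherent modules, the only result we quote is that quasi-compact quasi-separated direct images preserve quasi-coherence. The proof does not use that the tensor structure of $F$ is invertible, associative or symmetric, and so it gives a stronger statement (Corollary \ref{lax}).

Several ideas are taken from \cite{BC}: the notion of a $U$-local functor, the use of ideals with sum $\O_X$ to find $U$, the factorization $I\otimes N\to M$ in Lemma \ref{inverse}, and the comparison of two morphisms by means of quotients of $\O_X$. Working on open subsets of $Y$ rather than over its local rings follows \cite{LT,Bh,HR}. Proposition \ref{watts} is the argument of Eilenberg \cite{Ei} and Watts \cite{Wa}, which was applied to affine opens of a scheme by Nyman \cite{Ny}. We do not treat the variant for generalized schemes in \cite[Section 4]{BC}.

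Section 2 fixes terminology and deals with $U$-local functors. Section 3 proves the theorem, starting with full faithfulness, and ends with some complements.

\section{Preliminaries}

\subsection{Pointed functors and tensor functors}

Kernels and colimits in $\Q(X)$ are those of sheaves of modules, so they commute with restriction to open subsets. For a morphism $f:Y\to X$ and a section $s\in\Gamma(W,M)$, we write $f^*s\in\Gamma(f^{-1}(W),f^*M)$ for the pulled back section.

\begin{defi}
A \emph{pointed functor} is a cocontinuous (hence additive) functor $F:\Q(X)\to\Q(Y)$ together with an isomorphism $\O_Y\cong F(\O_X)$, which we treat as an identification. A natural transformation between pointed functors is \emph{pointed} if its component at $\O_X$ is the identity.
\end{defi}

A cocontinuous \emph{tensor functor} is a pointed functor $F$ with natural isomorphisms
\[c_{M,N}:F(M)\otimes F(N)\to F(M\otimes N)\]
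satisfying the usual axioms of unit, associativity and symmetry. If $\lambda_N:\O_X\otimes N\to N$ denotes multiplication, the left unit axiom says that
\begin{equation}\label{unit}
F(\lambda_N)\bigl(c_{\O_X,N}(1\otimes v)\bigr)=v
\end{equation}
for all local sections $v$ of $F(N)$. A \emph{tensor natural transformation} is a pointed one which commutes with the maps $c$. The standard tensor structure of $f^*$ is $f^*s\otimes f^*t\mapsto f^*(s\otimes t)$. For an open $V\subseteq Y$, the functor $F|_V:M\mapsto F(M)|_V$ inherits all of this structure from $F$.

\subsection{Local functors}

If $p:X'\to X$ is a quasi-compact quasi-separated morphism, then $p_*$ preserves quasi-coherence (\cite[6.7.1]{EGAI}). This applies whenever $X'$ is affine and $X$ is quasi-separated.

Let $X$ be quasi-separated and let $j:U\hookrightarrow X$ be an affine open. We obtain a functor $j_*:\Q(U)\to\Q(X)$ with $j^*j_*=\id$, and the unit $\eta_M:M\to j_*j^*M$ is an isomorphism on $U$.

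\begin{defi}
A functor on $\Q(X)$ is \emph{$U$-local} if it inverts every morphism whose restriction to $U$ is an isomorphism.
\end{defi}

\begin{prop}\label{watts}
For every $U$-local pointed functor $F:\Q(X)\to\Q(Y)$ there are a morphism $f:Y\to X$ and a pointed isomorphism $f^*\cong F$.
\end{prop}

\begin{proof}
Write $U=\Spec(A)$, identify $\Q(U)$ with $\M(A)$, and put $G=Fj_*$. Then $F\eta:F\to Gj^*$ is an isomorphism, which identifies $G(A)$ with $\O_Y$. The functor $G$ is cocontinuous, since for every diagram $(N_i)$ the map $\colim j_*N_i\to j_*\colim N_i$ is an isomorphism on $U$.

The ring homomorphism $A=\End(A)\to\End(\O_Y)=\Gamma(Y,\O_Y)$ given by $G$ defines a morphism $h:Y\to U$. The $A$-linear maps
\[N=\Hom(A,N)\xrightarrow{\ G\ }\Hom\bigl(\O_Y,G(N)\bigr)=\Gamma\bigl(Y,G(N)\bigr)\]
correspond to a natural transformation $h^*\to G$ which is the identity at $A$. Both functors are cocontinuous and every module has a free presentation, so it is an isomorphism. Hence $(jh)^*\cong h^*j^*\cong Gj^*\cong F$ as pointed functors.
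\end{proof}

\section{Proof of the Theorem}

\subsection{Full faithfulness and rigidity}

Natural maps between pullback functors are determined by what they do to the structure sheaf. The first part below is the full faithfulness of $f\mapsto f^*$. The second part will allow us to ignore tensor structures when constructing $f$.

\begin{prop}\label{rigid}
Let $X$ be quasi-separated and let $f,g:Y\to X$ be morphisms.
\begin{enumerate}
\item If $\alpha:f^*\to g^*$ is a pointed natural transformation, then $f=g$ and $\alpha=\id$.
\item If $c_{M,N}:f^*M\otimes f^*N\to f^*(M\otimes N)$ are natural homomorphisms such that $c_{\O_X,\O_X}(1\otimes1)=f^*(1\otimes1)$, then $c$ is the standard tensor structure.
\end{enumerate}
\end{prop}

\begin{proof}
Both claims are local on $Y$, so we may assume that $f(Y)$ lies in an affine open $j:U\hookrightarrow X$. In the first case $g(Y)$ lies in $U$ as well. Indeed, let $J$ be the vanishing ideal of $X\setminus U$. By naturality of $\alpha$, the epimorphism $\O_Y\to g^*(\O_X/J)$ factors through $f^*(\O_X/J)=0$. Thus $g^*(\O_X/J)=0$, which means that $g^{-1}(X\setminus U)$ is empty.

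We claim that for all $s\in\Gamma(U,M)$ and $t\in\Gamma(U,N)$ we have, in the two respective cases,
\begin{equation}\label{sections}
\alpha_M(f^*s)=g^*s,\qquad\quad c_{M,N}(f^*s\otimes f^*t)=f^*(s\otimes t).
\end{equation}
The maps $g^*(\eta_M)$ and $f^*(\eta_M\otimes\eta_N)$ are isomorphisms. By naturality we may therefore replace $M,N$ by $j_*j^*M,\ j_*j^*N$. Now $s$ and $t$ extend to global sections, that is, to homomorphisms $\O_X\to M$ and $\O_X\to N$. Naturality with respect to these reduces \eqref{sections} to the case $M=N=\O_X$ and $s=t=1$, where it holds by assumption.

For $M=\O_X$, the first equation says that $f$ and $g$ induce the same homomorphism $\Gamma(U,\O_X)\to\Gamma(Y,\O_Y)$. Since $U$ is affine, $f=g$. The remaining assertions follow from \eqref{sections}, because the sections $f^*s$ generate $f^*M$ and the sections $f^*t$ generate $f^*N$.
\end{proof}

\subsection{Modules which vanish on an affine open}

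From now on, $X$ is quasi-compact and quasi-separated. On an affine scheme, a module supported on the zero set of a finitely generated ideal is exhausted by the submodules killed by the powers of that ideal. We form this familiar filtration on an affine cover of $X$ and take its preimage.

\begin{lemma}\label{filtration}
For every affine open $U\subseteq X$ there is a quasi-coherent ideal $I\subseteq\O_X$ with $I|_U=\O_U$ and the following property: every $T\in\Q(X)$ with $T|_U=0$ is the union of quasi-coherent submodules $0=T_0\subseteq T_1\subseteq\cdots$ such that $IT_{n+1}\subseteq T_n$.
\end{lemma}

\begin{proof}
Let $p:\Spec(B)\to X$ be the disjoint union of the members of a finite affine open cover. The morphism $p$ is quasi-compact, so $p^{-1}(U)$ is the complement of $V(\fa)$ for a finitely generated ideal $\fa\subseteq B$. Define
\[I=\ker\bigl(\O_X\to p_*(B/\fa)^{\sim}\bigr),\qquad \Gamma(W,T_n)=\bigl\{t\in\Gamma(W,T):\fa^n\cdot p^*t=0\bigr\}.\]
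If $a_1,\dotsc,a_r$ generate $\fa^n$, then $T_n$ is the kernel of $T\to(p_*p^*T)^r$, $t\mapsto(a_i\,p^*t)_i$. Hence $I$ and $T_n$ are quasi-coherent. We have $I|_U=\O_U$ because $(B/\fa)^\sim$ vanishes on $p^{-1}(U)$, and $T_0=0$ because $p$ is a cover. Sections of $I$ pull back to sections of $\fa^\sim$, so $IT_{n+1}\subseteq T_n$.

Finally, let $t\in\Gamma(W,T)$ with $W$ affine. The section $p^*t$ is defined on the quasi-compact scheme $p^{-1}(W)$ and vanishes outside $V(\fa)$. It is therefore killed by a power of each of the finitely many generators of $\fa$, and hence by some $\fa^n$. This shows that $T=\bigcup_nT_n$.
\end{proof}

\subsection{Locality of tensor functors}

Let $F:\Q(X)\to\Q(Y)$ be a cocontinuous tensor functor.

\begin{lemma}\label{inverse}
Let $I\subseteq\O_X$ be a quasi-coherent ideal, and suppose that $F(I)\to\O_Y$ maps some global section $b$ to $1$. Then $F$ inverts every inclusion $i:M\hookrightarrow N$ of quasi-coherent modules with $IN\subseteq M$.
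\end{lemma}

\begin{proof}
For $P\in\Q(X)$ let $m_P:I\otimes P\to P$ be the multiplication, and define
\[\sigma_P:F(P)\to F(I\otimes P),\qquad v\mapsto c_{I,P}(b\otimes v).\]
This is natural in $P$. Naturality of $c$ with respect to $I\hookrightarrow\O_X$, together with \eqref{unit}, gives $F(m_P)\,\sigma_P=\id$. Since $IN\subseteq M$, multiplication defines a map $\mu:I\otimes N\to M$ with $i\mu=m_N$ and $\mu\,(I\otimes i)=m_M$. Then $F(\mu)\,\sigma_N$ is inverse to $F(i)$:
\begin{align*}
F(i)\,F(\mu)\,\sigma_N&=F(m_N)\,\sigma_N=\id,\\
F(\mu)\,\sigma_N\,F(i)&=F(\mu)\,F(I\otimes i)\,\sigma_M=F(m_M)\,\sigma_M=\id.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{local}
Every $y\in Y$ has an open neighborhood $V$ such that $F|_V$ is $U$-local for some affine open $U\subseteq X$.
\end{prop}

\begin{proof}
Cover $X$ by affine opens $U_k$, and let $I_k$ be the ideals provided by Lemma \ref{filtration}. Then $\bigoplus_kI_k\to\O_X$ is an epimorphism, and hence so is $\bigoplus_kF(I_k)\to\O_Y$. Since $\O_{Y,y}$ is local, one of the maps $F(I_k)_y\to\O_{Y,y}$ is surjective. Put $U=U_k$ and $I=I_k$. On some neighborhood $V$ of $y$, the section $1$ lifts to $F(I)$. Replace $F$ by $F|_V$, so that Lemma \ref{inverse} applies to $I$.

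Let $\phi:M\to N$ be an isomorphism on $U$. If $\phi$ is an inclusion, Lemma \ref{filtration} for $T=N/M$ writes $N$ as the union of a chain $M=N_0\subseteq N_1\subseteq\cdots$ in $\Q(X)$ with $IN_{n+1}\subseteq N_n$. The functor $F$ inverts each step by Lemma \ref{inverse}. Being cocontinuous, it inverts $\phi$.

In general, let $K=\ker(\phi)$. By the first case, $F$ inverts $0\hookrightarrow K$ and $M/K\hookrightarrow N$. As $F(K)=0$ and $F$ is right exact, it also inverts $M\to M/K$, and hence $\phi$.
\end{proof}

\subsection{Every tensor functor is a pullback}

\begin{thm}\label{main}
If $X$ is a quasi-compact quasi-separated scheme, then for every scheme $Y$ the functor
\[\Hom(Y,X)\to\Hom_{c\otimes}\bigl(\Q(X),\Q(Y)\bigr),\qquad f\mapsto f^*,\]
is an equivalence of categories.
\end{thm}

\begin{proof}
Tensor natural transformations are pointed, so the functor is fully faithful by Proposition \ref{rigid}(1).

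Let $F$ be a cocontinuous tensor functor. By Propositions \ref{local} and \ref{watts}, there are an open cover $Y=\bigcup_kV_k$, morphisms $f_k:V_k\to X$ and pointed isomorphisms $\theta_k:f_k^*\to F|_{V_k}$. Proposition \ref{rigid}(1), applied to $\theta_l^{-1}\theta_k$, shows that $f_k=f_l$ and $\theta_k=\theta_l$ on $V_k\cap V_l$. They therefore glue to a morphism $f:Y\to X$ and a pointed isomorphism $\theta:f^*\to F$.

Transport the maps $c$ of $F$ to $f^*$ along $\theta$. By \eqref{unit} with $N=\O_X$ and $v=1$, they satisfy the hypothesis of Proposition \ref{rigid}(2), so they form the standard tensor structure. In other words, $\theta$ is an isomorphism of tensor functors.
\end{proof}

The same proof shows that most of the definition of a tensor functor is redundant here.

\begin{cor}\label{lax}
Let $X$ be quasi-compact and quasi-separated. Let $F:\Q(X)\to\Q(Y)$ be a pointed functor with natural homomorphisms $c_{M,N}:F(M)\otimes F(N)\to F(M\otimes N)$ satisfying \eqref{unit}. Then $(F,c)$ is isomorphic to $f^*$ with its standard tensor structure, for a unique $f:Y\to X$. In particular, $c$ is invertible, associative and symmetric.
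\end{cor}

\begin{proof}
The maps $c$ of $F$ entered only in Lemma \ref{inverse} and in the last paragraph of the proof of Theorem \ref{main}. In both places we used nothing but naturality and \eqref{unit}.
\end{proof}

\begin{ex}
The maps $c$ cannot be dropped altogether (cf.\ \cite{Ny}). For a field $k$, the functor $M\mapsto H^1(\mathbb{P}^1_k,M(-2))$ from $\Q(\mathbb{P}^1_k)$ to $\M(k)$ is cocontinuous and sends $\O$ to $k$. It is not a pullback, since it sends the line bundle $\O(-1)$ to $k^2$.
\end{ex}

\begin{rem}
Theorem \ref{main} implies its version over a base ring $R$. If $X,Y$ are $R$-schemes and $F\cong f^*$ is $R$-linear, then $f^*(r\cdot\id_{\O_X})=r\cdot\id_{\O_Y}$ for all $r\in R$. This says that $f$ is a morphism over $\Spec(R)$.
\end{rem}

\begin{rem}
We have only used that $Y$ is a locally ringed space. With the category of all $\O_Y$-modules as the target, the argument therefore also proves the variant in \cite[Remark 3.4.4]{BC}.
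\end{rem}

\begin{thebibliography}{Lur}

\bibitem[BC]{BC} M. Brandenburg, A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra 399, 2014, pp. 675--692, arXiv:1202.5147
\bibitem[Bha]{Bh} B. Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4, 2016, pp. 403--461, arXiv:1404.7483
\bibitem[Bra]{Br} M. Brandenburg, \emph{Localizations of tensor categories and fiber products of schemes}, Preprint, arXiv:2002.00383, 2020
\bibitem[Eil]{Ei} S. Eilenberg, \emph{Abstract description of some basic functors}, J. Indian Math. Soc. 24, 1960, pp. 231--234
\bibitem[GD]{EGAI} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Grundlehren der Mathematischen Wissenschaften 166, Springer-Verlag, 1971
\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13, 2019, pp. 1633--1675, arXiv:1405.7680
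\bibitem[LT]{LT} Y.-H. Liu, H.-H. Tseng, \emph{Stacks associated to abelian tensor categories}, Preprint, arXiv:1206.0076, 2012
\bibitem[Lur]{Lur} J. Lurie, \emph{Tannaka duality for geometric stacks}, Preprint, arXiv:math/0412266, 2005
\bibitem[Nym]{Ny} A. Nyman, \emph{The Eilenberg--Watts theorem over schemes}, J. Pure Appl. Algebra 214, 2010, pp. 1922--1954
\bibitem[Ste]{St} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, Preprint, arXiv:2311.04515, 2023
\bibitem[Wat]{Wa} C. E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. 11, 1960, pp. 5--8

\end{thebibliography}
\end{document}
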